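\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cb}{{\mathbb C}}
\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\Nb}{{\mathbb N}}
\newcommand{\Tb}{{\mathbb T}}
\newcommand{\Eb}{{\mathbb E}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\htop}{{\rm h}_{\rm top}}
\newcommand{\dist}{{\rm dist}}

\allowdisplaybreaks

\begin{document}

\title[Entropy and unimodular eigenvalues]{Topological entropy and
unimodular eigenvalues in linear dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that a frequently hypercyclic operator on Hilbert space can have any
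topological entropy in $[0,\infty]$, even if it is also chaotic and mixing. This
answers a question of Lupatini, Silva, and Var\~ao. We also determine exactly how
much entropy is forced by a given set of unimodular eigenvalues. The answer is a
Minkowski content of the set with respect to the gauge $\delta\log\log(1/\delta)$.
\end{abstract}

\maketitle

\section{Introduction}

For a linear map on a finite-dimensional space, entropy and recurrence come from
different parts of the spectrum. Bowen's formula \cite{Bow} expresses the
topological entropy in terms of the eigenvalues outside of the closed unit disk,
while the recurrent vectors are spanned by eigenvectors whose eigenvalues lie on
the unit circle. In infinite dimensions the unimodular eigenvalues can produce much
more than recurrence. Bayart and Grivaux showed that a Hilbert space operator with
sufficiently many of them has an ergodic Gaussian measure of full support
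\cite{BG}. Such an operator is frequently hypercyclic, which means that some orbit
visits every nonempty open set along a set of times of positive lower density.

In the standard examples this behaviour is accompanied by infinite entropy. Brian,
Kelly, and Tennant proved that chaotic weighted backward shifts and chaotic
translation operators on weighted Lebesgue spaces have infinite entropy \cite{BKT}.
Brian and Kelly, answering a question of Yin and Wei \cite{YW}, showed that a
translation operator on such a space never has finite nonzero entropy \cite{BK}.
Lupatini, Silva, and Var\~ao extended Bowen's formula to compact operators
\cite{LSV}. They mention an example of Peris of a hypercyclic operator with zero
entropy, and they ask whether every frequently hypercyclic operator has infinite
entropy \cite[Question~1.1]{LSV}. We will show that the answer is negative. In fact
every value in $[0,\infty]$ is the entropy of an invertible Hilbert space operator
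which is frequently hypercyclic, chaotic, and mixing for a Gaussian measure of full
support.

These examples come out of the solution to a quantitative problem, namely that of
determining how much entropy is forced by the unimodular eigenvalues. The
corresponding problem for the growth of the norms $\|T^n\|$ goes back to Jamison
\cite{Jam} and has been studied by Ransford \cite{Ran}, among others. For entropy
it has an exact solution. Writing $\lambda$ for normalized Lebesgue measure on the
circle and $E_\delta$ for the $\delta$-neighbourhood of a set $E$, consider the
upper Minkowski content
\[ \cM(E)=\limsup_{\delta\to0}\lambda(E_\delta)\log\log(1/\delta) \]
and its regularization $\cM^*$ under increasing unions
(Definition~\ref{D-content}). We prove that the infimum of the entropies of the
operators on separable Hilbert spaces with a given unimodular point spectrum
$\Lambda$ is equal to $\cM^*(\Lambda)$. Thus some Lebesgue null sets force infinite
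entropy, while others force a finite positive amount.

The proofs rely on finite-dimensional Banach space geometry. Methods of this kind
were brought into entropy theory by Glasner and Weiss \cite{GW} and developed by
Kerr and Li \cite{KL}. In their compact setting, positive entropy is detected by
subspaces whose dimension is proportional to the length $n$ of the time interval.
Here the relevant subspaces have dimension of order only $n/\log\log n$. They
contribute entropy because they are expanded by a factor of roughly
$\sqrt{\log n}$, and this expansion is forced by the fact that almost $\log n$ time
scales have to share a single Hilbert--Schmidt norm.

After fixing notation in Section~\ref{S-prelim}, we establish the lower bound in
Section~\ref{S-lower} by combining the large sieve with an estimate for Gaussian
averages. It holds on every separable Banach space of type $2$ and cotype $q$, with
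the constant $2/q$ (Theorem~\ref{T-lower}). In Section~\ref{S-shifts} we compute
the entropy of a weighted shift on the subspace spanned by a compact set of
characters (Theorem~\ref{T-shift}), and we use direct sums of such operators to show
that the lower bound is optimal for every $F_\sigma$ set of eigenvalues
(Theorem~\ref{T-inf}). The frequently hypercyclic operators of prescribed entropy
appear in Section~\ref{S-FHC} (Theorem~\ref{T-FHC}). In Section~\ref{S-full} we
show that the lower bound does not extend to all Banach spaces by constructing a
frequently hypercyclic operator of zero entropy for which every point of the circle
is an eigenvalue.

\section{Notation and basic notions}\label{S-prelim}

All Banach spaces are complex and separable, and all operators are bounded and
linear. The closed unit ball of $X$ is written $B_X$. The Euclidean norm on $\Cb^F$
for a finite set $F$ is written $|\cdot|_2$.

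Let $T$ be an operator on $X$. For $n\in\Nb$ we set
$\|x\|_n=\max_{0\le l<n}\|T^lx\|$. A set is {\it $(n,\varepsilon)$-separated} if
$\|x-y\|_n\ge\varepsilon$ for all distinct $x$ and $y$ in the set. Following Bowen
\cite{Bow}, the {\it topological entropy} $\htop(T)$ is the supremum over compact
sets $K\subseteq X$ and $\varepsilon>0$ of
\[ \limsup_{n\to\infty}\frac1n\log\max\{|A| : A\subseteq K\text{ is }
(n,\varepsilon)\text{-separated}\}. \]
Linearity lets us replace compact sets at small scales by the unit ball at large
scales. Write $s_n(T,R)$ for the supremum of the cardinalities of the finite
$(n,R)$-separated subsets of $B_X$.

\begin{lemma}\label{L-ball}
We have $\htop(T)=\inf_{R>0}\limsup_{n\to\infty}\frac1n\log s_n(T,R)$.
\end{lemma}

\begin{proof}
Given $R,\varepsilon>0$, a compact set $K$ is covered by some finite number $m$ of
balls of radius $\varepsilon/R$. An $(n,\varepsilon)$-separated subset of $K$ then
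has at most $m\,s_n(T,R)$ elements, so that $\htop(T)$ is at most the infimum.
Conversely, let $\beta$ be less than the infimum. Choose $n_1<n_2<\cdots$ and finite
$(n_j,j)$-separated sets $A_j\subseteq B_X$ with $|A_j|\ge e^{\beta n_j}$. The set
$\{0\}\cup\bigcup_jj^{-1}A_j$ is compact and $j^{-1}A_j$ is $(n_j,1)$-separated,
whence $\htop(T)\ge\beta$.
\end{proof}

We write $\Tb=\Rb/\Zb$, with distance $|s-t|$ and Lebesgue probability measure
$\lambda$. The {\it unimodular point spectrum} of $T$ is
\[ \Lambda(T)=\{t\in\Tb : e^{2\pi it}\text{ is an eigenvalue of }T\}. \]
For $E\subseteq\Tb$ and small $\delta>0$ we set
$E_\delta=\{t\in\Tb:\dist(t,E)\le\delta\}$ and $L(\delta)=\log\log(1/\delta)$.

\begin{definition}\label{D-content}
For $E\subseteq\Tb$ we set $\cM(E)=\limsup_{\delta\to0}\lambda(E_\delta)L(\delta)$.
We define $\cM^*(E)$ to be the infimum of $\sup_r\cM(E^{(r)})$ over all increasing
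sequences $E^{(1)}\subseteq E^{(2)}\subseteq\cdots$ of sets with union $E$.
\end{definition}

Note that $\cM$ is monotone and does not change when a set is replaced by its
closure. A set of positive outer Lebesgue measure has $\cM^*(E)=\infty$. Denote by
$N(E,\delta)$ the largest cardinality of a $\delta$-separated subset of $E$.

\begin{lemma}\label{L-content}
We have $\cM(E)=\limsup_{\delta\to0}N(E,\delta)\,\delta L(\delta)$.
\end{lemma}

\begin{proof}
Clearly $N(E,\delta)\delta\le\lambda(E_\delta)$. For the other direction assume
that $E$ is nonempty and view it inside $[0,1)$. Pick $t_1\in E$ within $\delta^2$
of $\inf E$. As long as $E\cap[t_i+\delta,1)$ is nonempty, pick $t_{i+1}$ in this
set within $\delta^2$ of its infimum. The intervals $[t_i-\delta^2,t_i+\delta)$
cover $E$, and the points $t_i$ other than the last one are $\delta$-separated in
$\Tb$. Hence $\lambda(E_{\delta^2})\le(N(E,\delta)+1)(\delta+3\delta^2)$. Since
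$L(\delta^2)/L(\delta)\to1$, the lemma follows.
\end{proof}

Throughout the paper $q$ denotes a number in $[2,\infty)$. The space $X$ has
{\it type $2$ and cotype $q$} if there is a $C>0$ such that
\begin{equation}\label{E-type}
C^{-1}\Big(\sum_j\|x_j\|^q\Big)^{1/q}\le\Eb\Big\|\sum_j\epsilon_jx_j\Big\|
\le C\Big(\sum_j\|x_j\|^2\Big)^{1/2}
\end{equation}
for all finite families $(x_j)$ in $X$, where the $\epsilon_j$ are independent
uniform signs. This holds for the closed subspaces of $L^q$ and $\ell^q$, and in
particular for Hilbert spaces with $q=2$ (see \cite{LT}).

The operator $T$ is {\it frequently hypercyclic} if there is an $x\in X$ such that
$\{n\in\Nb:T^nx\in U\}$ has positive lower density for every nonempty open set $U$.
It is {\it chaotic} if it has a dense orbit and a dense set of periodic vectors. We
call it {\it Gaussian mixing} if it is strongly mixing with respect to some invariant
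Gaussian probability measure of full support. A Gaussian mixing operator is
topologically mixing, and by the pointwise ergodic theorem it is frequently
hypercyclic.

A probability measure on $\Tb$ is {\it Rajchman} if its Fourier coefficients vanish
at infinity. We will use the following theorem of Bayart and Matheron \cite{BM},
which in the Hilbert space case has its origins in \cite{BG}. Suppose that, for
every Borel set $D\subseteq\Tb$ which is null for all Rajchman measures, the spaces
$\ker(T-e^{2\pi it})$ with $t\notin D$ span a dense subspace of $X$. Then $T$ is
Gaussian mixing.

\begin{lemma}\label{L-mixing}
Let $E\subseteq\Tb$ be the support of a Rajchman measure, and suppose that the
rational points of $E$ are dense in $E$. Let $t\mapsto x_t$ be a continuous map from
$E$ to $X$ whose range spans a dense subspace, and suppose that
$Tx_t=e^{2\pi it}x_t$ for all $t\in E$. Then $T$ is Gaussian mixing, frequently
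hypercyclic, and chaotic.
\end{lemma}

\begin{proof}
By continuity, the $x_t$ with $t$ in any dense subset of $E$ span a dense subspace.
If $D$ is null for all Rajchman measures then $E\setminus D$ is dense in $E$, and so
$T$ is Gaussian mixing. The span of the $x_t$ with $t$ rational consists of periodic
vectors.
\end{proof}

\section{Topological entropy and unimodular eigenvalues}\label{S-lower}

Throughout this section $X$ has type $2$ and cotype $q$ and $T$ is an operator on
$X$. For a finite set $F\subseteq\Tb$ and $n\in\Nb$ define $\Phi_n:\Cb^F\to\Cb^n$ by
\[ (\Phi_na)(l)=\sum_{t\in F}a_te^{2\pi ilt},\qquad 0\le l<n. \]
The large sieve inequality \cite{MV} asserts that if $F$ is $\delta$-separated then
$\|\Phi_n\|^2\le n+\delta^{-1}$ with respect to the Euclidean norms.

\begin{proposition}\label{P-lower}
Let $E\subseteq\Tb$, $r\in\Nb$, and $f_1,\dots,f_r\in B_{X^*}$. Suppose that for
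every $t\in E$ there is an $x_t\in X$ with $Tx_t=e^{2\pi it}x_t$, $\|x_t\|\le r$,
and $\max_{i\le r}|f_i(x_t)|\ge1$. Then $\htop(T)\ge\frac2q\cM(E)$.
\end{proposition}

\begin{proof}
We may assume that $\cM(E)>0$. Fix $R>0$ and $0<\beta<\cM(E)$, and take an
$\varepsilon\in(0,1)$ with $\beta(1-\varepsilon)^{-3}<\cM(E)$. By
Lemma~\ref{L-content} there are arbitrarily small $\delta$ for which $E$ has a
$\delta$-separated subset $F_0$ with $|F_0|\delta L\ge\beta(1-\varepsilon)^{-3}$,
where $L=L(\delta)$. We work with such a $\delta$, and the constants below do not
depend on it.

We first reduce to a single functional. Let $f=r^{-1}\sum_i\theta_if_i$, where the
$\theta_i$ are independent and uniformly distributed on the unit disk. For each
$t\in E$ the probability that $|f(x_t)|<\sqrt\varepsilon/r$ is at most
$\varepsilon$, as one sees by conditioning on all of the $\theta_i$ except for one
with $|f_i(x_t)|\ge1$. We can thus fix an $f\in B_{X^*}$ and a set $F\subseteq F_0$
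of cardinality $N\ge(1-\varepsilon)|F_0|$ such that for $t\in F$ the vector
$y_t=x_t/f(x_t)$ has norm at most $c:=r^2/\sqrt\varepsilon$. Define $V:\Cb^F\to X$
by $Va=\sum_ta_ty_t$. Then $f(T^lVa)=(\Phi_na)(l)$ for $0\le l<n$, and so
\begin{equation}\label{E-Bowen}
\|Va\|_n\ge n^{-1/2}|\Phi_na|_2 .
\end{equation}

Next we associate orthogonal subspaces of $\Cb^F$ to a long sequence of time
scales. Set
\[ M=\lceil L^2\rceil,\qquad
J=\bigg\lfloor\frac{\log(1/\delta)}{2\log M}\bigg\rfloor,\qquad
n_j=M^j\quad(1\le j\le J), \]
so that $n_j\le\delta^{-1/2}$. Let $G_j$ be the span of the eigenvectors of
$\Phi_{n_j}^*\Phi_{n_j}$ with eigenvalue at least $\varepsilon N$. This matrix has
trace $n_jN$, rank at most $n_j$, and norm at most $n_j+\delta^{-1}$. Therefore
\[ n_j\ge\dim G_j\ge\frac{(1-\varepsilon)n_jN}{n_j+\delta^{-1}}
\ge\frac{\beta n_j}{(1-\varepsilon)(1+\sqrt\delta)L}. \]
The spaces $A_j=G_j\cap(G_1+\dots+G_{j-1})^\perp$ are pairwise orthogonal. Since
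$n_1+\dots+n_{j-1}\le2n_j/L^2$, when $\delta$ is small enough we have, for every
$j$,
\begin{equation}\label{E-dim}
\dim A_j\ge\beta n_j/L .
\end{equation}

Let $g$ be a standard complex Gaussian vector in $\Cb^F$, with density
$\pi^{-N}e^{-|a|_2^2}$, and let $g_j$ be its orthogonal projection onto $A_j$. The
vectors $g_1,\dots,g_J$ and $g-\sum_jg_j$ are independent and symmetric, as are the
coordinates of $g$. Jensen's inequality and the two halves of \eqref{E-type} then
yield
\[ \Big(\sum_{j=1}^J(\Eb\|Vg_j\|)^q\Big)^{1/q}
\le C\,\Eb\Big\|\sum_{j=1}^JVg_j\Big\|\le C\,\Eb\|Vg\|\le C^2c\sqrt N . \]
Hence there is a $j$ such that $\Eb\|Vg_j\|\le b:=C^2c\sqrt N J^{-1/q}$. Write
$n=n_j$ and $d=\dim A_j$.

By Markov's inequality, $g_j$ lies in $\Omega=\{a\in A_j:\|Va\|\le2b\}$ with
probability at least $1/2$. Set $\rho=2bR\sqrt{n/(\varepsilon N)}$. The density of
$g_j$ is at most $\pi^{-d}$, and so $g_j$ lies in any given ball of radius $\rho$ in
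$A_j$ with probability at most $\rho^{2d}/d!\le(e\rho^2/d)^d$. It follows that
$\Omega$ contains at least $\frac12(d/(e\rho^2))^d$ points at mutual Euclidean
distance at least $\rho$. Their images under $(2b)^{-1}V$ lie in $B_X$, and they are
$(n,R)$-separated by \eqref{E-Bowen} and the inclusion $A_j\subseteq G_j$. By
\eqref{E-dim} there is a constant $c'>0$ such that
\[ \frac{d}{e\rho^2}=\frac{\varepsilon N}{4eb^2R^2}\cdot\frac dn
\ge\frac{c'J^{2/q}}{L}. \]
As $\log J=L-O(\log L)$, we obtain, for small $\delta$,
\[ \frac1n\log s_n(T,R)\ge\frac\beta L\Big(\frac2qL-O(\log L)\Big)-\frac{\log2}{n}. \]
Since $n\ge M\to\infty$ as $\delta\to0$, this shows that
$\limsup_n\frac1n\log s_n(T,R)\ge2\beta/q$. Now apply Lemma~\ref{L-ball}.
\end{proof}

For $z\in\Cb$ write $m(z)=\dim\bigcup_k\ker(T-z)^k$. In finite dimensions the first
term on the right side below is Bowen's formula for the entropy, the factor $2$
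being due to the use of complex scalars.

\begin{theorem}\label{T-lower}
Let $T$ be an operator on a Banach space $X$ of type $2$ and cotype $q$. Then
\[ \htop(T)\ge2\sum_{|z|>1}m(z)\log|z|+\frac2q\cM^*(\Lambda(T)). \]
\end{theorem}

\begin{proof}
Take a sequence $f_1,f_2,\dots$ in $B_{X^*}$ which separates the points of $X$. Let
$E^{(r)}$ be the set of all $t$ for which there is an $x_t$ as in
Proposition~\ref{P-lower} relative to $f_1,\dots,f_r$. These sets increase to
$\Lambda(T)$, and so $\htop(T)\ge\frac2q\cM^*(\Lambda(T))$.

Now let $Y$ be a finite-dimensional invariant subspace such that all eigenvalues of
$T|_Y$ have modulus greater than one, and let $\bar T$ be the induced operator on
$X/Y$. This quotient is isomorphic to a subspace of $X$ and
$\Lambda(\bar T)\supseteq\Lambda(T)$, so that
$\htop(\bar T)\ge\frac2q\cM^*(\Lambda(T))$. By comparing volumes we find a subset of
$B_Y$ of cardinality at least $|\det T|_Y|^{2(n-1)}(3R)^{-2\dim Y}$ whose image under
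$T^{n-1}$ is $3R$-separated. Its sum with a lift to $2B_X$ of an $(n,3R)$-separated
subset of $B_{X/Y}$ is an $(n,3R)$-separated subset of $3B_X$. Hence
\[ s_n(T,R)\ge|\det T|_Y|^{2(n-1)}(3R)^{-2\dim Y}s_n(\bar T,3R), \]
and so $\htop(T)\ge2\log|\det T|_Y|+\htop(\bar T)$ by Lemma~\ref{L-ball}. Take the
supremum over $Y$.
\end{proof}

\begin{corollary}\label{C-Hilbert}
Every Hilbert space operator $T$ satisfies $\htop(T)\ge\cM^*(\Lambda(T))$. In
particular, if $\htop(T)<\infty$ then $\Lambda(T)$ is Lebesgue null.
\end{corollary}

\section{Topological entropy and weighted shifts}\label{S-shifts}

We now show that Theorem~\ref{T-lower} is sharp. Weighted shifts are a standard
source of operators with many unimodular eigenvalues. What matters here is that the
weight is only just summable. For $m\ge16$ set $v(m)=m\log m\,(\log\log m)^2$, and
for integers $p\ge0$ and $k$ set
\[ w_p(k)=\frac1{v(|k|+p+16)},\qquad W_p=\sum_{k\in\Zb}w_p(k). \]
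Then $W_p$ is finite and tends to zero as $p\to\infty$. Let $\ell^q(w_p)$ be the
space of all $u:\Zb\to\Cb$ with $\|u\|^q=\sum_kw_p(k)|u(k)|^q<\infty$, and let $S$
be the shift $(Su)(k)=u(k+1)$. Since $1\le v(m)\le m^2$ and $v(m)/m^3$ is
decreasing, we have
\begin{gather}
|u(k)|\le(|k|+p+16)\|u\|,\label{E-growth}\\
w_p(k-l)\le\Big(1+\frac{|l|}{|k-l|+p+16}\Big)^3w_p(k).\label{E-weight}
\end{gather}
As $\|S^lu\|^q=\sum_kw_p(k-l)|u(k)|^q$, it follows that
$\|S^l\|^q\le(1+|l|/(p+16))^3$ for all $l\in\Zb$.

The characters $\chi_t(k)=e^{2\pi ikt}$ depend continuously on $t$ as elements of
$\ell^q(w_p)$, and $S\chi_t=e^{2\pi it}\chi_t$. For a compact set $E\subseteq\Tb$
let $X_{E,p}$ be the closed linear span of $\{\chi_t:t\in E\}$, and let $S_{E,p}$ be
the restriction of $S$ to this subspace. This operator is invertible, and its
spectrum lies in the unit circle because its positive and negative powers grow at
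most polynomially. Moreover $\Lambda(S_{E,p})=E$. Indeed, the eigenspace of $S$ for
$e^{2\pi it}$ is spanned by $\chi_t$. If $t\notin E$ then there is a smooth function
$s\mapsto\sum_kc_ke^{2\pi iks}$ which vanishes on $E$ but not at $t$, and the
continuous functional $u\mapsto\sum_kc_ku(k)$ separates $\chi_t$ from $X_{E,p}$.

In the next two statements we write $L_n=\log\log n$.

\begin{lemma}\label{L-net}
Let $0<\varepsilon<1/4$. The following holds for all sufficiently large $n$, with
$I=\Zb\cap[-\varepsilon n,(1+\varepsilon)n]$ and $\delta=2n^{-1/2}$. For every
compact set $E\subseteq\Tb$ and every $0\le p\le n$ there is a set
$\Gamma\subseteq\Cb^I$ with
\[ \frac1n\log|\Gamma|\le(1+5\varepsilon)\frac2q\lambda(E_\delta)L_n+L_n^{-2} \]
such that each $u$ in the unit ball of $X_{E,p}$ satisfies
$\max_{k\in I}|u(k)-\gamma(k)|\le3$ for some $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
We write $C$ for constants which depend only on $\varepsilon$. Set $\eta=n^{-1/2}$
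and $N=\lceil(1+4\varepsilon)n\rceil$. Let $Y$ be the span of the characters
$\chi_{r/N}$ with $r\in\Zb$ and $\dist(r/N,E)\le\eta$. The open arcs of length $1/N$
centred at these points are disjoint subsets of $E_\delta$, and so
$\dim Y\le N\lambda(E_\delta)$. We first approximate $u$ on $I$ by an element of $Y$.

Fix a Schwartz function $\psi$ on $\Rb$ with integral one whose Fourier transform is
supported in $[-1,1]$, and set $b(k)=\eta\psi(\eta k)$. By the Poisson summation
formula, $\sum_kb(k)e^{2\pi iks}$ is equal to one at $s=0$ and vanishes for all
$s\in\Tb$ with $|s|>\eta$. Also $\sum_{|k|\ge x}|b(k)|\le C(\eta x)^{-4}$ for
$x\ge1$. Set $I'=\Zb\cap[-2\varepsilon n,(1+2\varepsilon)n]$ and
\[ a(k)=\sum_{l\in I'}b(k-l),\qquad(Pu)(k)=\sum_{j\in\Zb}a(k+jN)u(k+jN). \]
By \eqref{E-growth}, $P$ is a continuous map from $\ell^q(w_p)$ to the space of
$N$-periodic sequences. For $t\in\Tb$ and $r\in\Zb$ the sum
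\[ \sum_{k=0}^{N-1}(P\chi_t)(k)e^{-2\pi ikr/N}
=\sum_{k\in\Zb}a(k)e^{2\pi ik(t-r/N)} \]
vanishes when $|t-r/N|>\eta$. Hence $P(X_{E,p})\subseteq Y$.

Let $u$ be in the unit ball of $X_{E,p}$ and let $k\in I$. The distance from $k$ to
$\Zb\setminus I'$ is at least $\varepsilon n$, and for $j\ne0$ the distance from
$k+jN$ to $I'$ is at least $|j|\varepsilon n$. Thus $|1-a(k)|\le Cn^{-2}$ and
$|a(k+jN)|\le Cj^{-4}n^{-2}$ for $j\ne0$. Since $|u(k+jN)|\le C(1+|j|)n$ by
\eqref{E-growth}, for large $n$ we obtain
\begin{equation}\label{E-approx}
|(Pu)(k)-u(k)|\le C/n\le1 .
\end{equation}

On $I$ we have $w_p\ge1/v(3n)$, and so by H\"older's inequality the Euclidean norm
of $u|_I$ is at most $(2n)^{1/2-1/q}v(3n)^{1/q}$. By \eqref{E-approx}, $(Pu)|_I$
therefore lies in the ball of radius $\rho=C\sqrt n(\log n)^{1/q}L_n$ in $Y|_I$. Set
$\rho'=\sqrt nL_n^{-2}$. The volume bound for coverings gives a $\rho'$-net
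$\Gamma_1$ for this ball with
\[ \log|\Gamma_1|\le2\dim Y\cdot\log(1+2\rho/\rho')
\le2N\lambda(E_\delta)\Big(\frac{L_n}q+3\log L_n+C\Big). \]
For large $n$ this is at most $(1+5\varepsilon)\frac2q\lambda(E_\delta)nL_n$.

Let $\Gamma_2$ be the set of vectors in $\Zb[i]^I$ of Euclidean norm at most
$\rho'$. By rounding real and imaginary parts towards zero, we see that every vector
in $\Cb^I$ of Euclidean norm at most $\rho'$ is within $\sqrt2$ of $\Gamma_2$ in the
supremum norm. With $\tau=L_n^{-4}$ we have, for large $n$,
\[ |\Gamma_2|\le\tau^{-\rho'^2}\Big(\sum_{m\in\Zb}\tau^{m^2}\Big)^{2|I|}
\le\tau^{-\tau n}(1+3\tau)^{4n}\le\exp(nL_n^{-2}). \]
In view of \eqref{E-approx} we can take $\Gamma=\Gamma_1+\Gamma_2$.
\end{proof}

\begin{proposition}\label{P-upper}
Let $0\le\alpha<\infty$ and let $C^{(1)},C^{(2)},\dots$ be compact, possibly empty,
subsets of $\Tb$ such that for every $m$
\[ \limsup_{\delta\to0}L(\delta)\sum_{i=1}^m\lambda(C^{(i)}_\delta)\le\alpha . \]
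Then there are integers $0=p_1<p_2<\cdots$ such that the operator
$T=\bigoplus_iS_{C^{(i)},p_i}$ on the $\ell^q$-sum of the spaces $X_{C^{(i)},p_i}$
satisfies $\htop(T)\le2\alpha/q$.
\end{proposition}

\begin{proof}
Write $\delta=2n^{-1/2}$, and note that $L(\delta)/L_n\to1$. For $m\ge2$ choose the
$p_m$ increasing so quickly that $\sum_mW_{p_m}<\infty$, $\log\log p_m\ge m$, and
$L_n\sum_{i\le m}\lambda(C^{(i)}_\delta)\le\alpha+1/m$ for all $n\ge p_m$.

Fix $0<\varepsilon<1/4$ and let $n$ be large. Let $m$ be the largest index with
$p_m\le n$, so that $m\le L_n$. For each $i\le m$ let $\Gamma^{(i)}$ be the set
which Lemma~\ref{L-net} provides for $C^{(i)}$ and $p_i$. To each $u=(u_i)$ in the
unit ball we assign an element of $\Gamma^{(1)}\times\dots\times\Gamma^{(m)}$ which
approximates $(u_1,\dots,u_m)$ as in that lemma.

Suppose that $y=(y_i)$ is the difference of two vectors with the same assigned
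element, and let $0\le l<n$. If $i\le m$ then $|y_i|\le6$ on $I$, while
$|k-l|\ge\varepsilon n$ for $k\notin I$. Hence by \eqref{E-weight}
\[ \|S^ly_i\|^q\le6^qW_{p_i}+(1+1/\varepsilon)^3\|y_i\|^q . \]
If $i>m$ then $l<p_i$ and so $\|S^ly_i\|^q\le8\|y_i\|^q$. Since $\|y\|\le2$, summing
over $i$ shows that $\|y\|_n<R$ for some $R$ not depending on $n$. Consequently
\[ \frac1n\log s_n(T,R)\le\frac1n\sum_{i=1}^m\log|\Gamma^{(i)}|
\le(1+5\varepsilon)\frac2q\Big(\alpha+\frac1m\Big)+\frac1{L_n}. \]
As $m\to\infty$ with $n$, Lemma~\ref{L-ball} gives
$\htop(T)\le(1+5\varepsilon)2\alpha/q$, and $\varepsilon$ was arbitrary.
\end{proof}

\begin{theorem}\label{T-shift}
For every compact set $E\subseteq\Tb$ we have $\htop(S_{E,0})=\frac2q\cM(E)$.
\end{theorem}

\begin{proof}
For the upper bound apply Proposition~\ref{P-upper} with $C^{(1)}=E$ and all other
$C^{(i)}$ empty. For the lower bound apply Proposition~\ref{P-lower} with $r$ large,
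$x_t=w_0(0)^{-1/q}\chi_t$, and every $f_i$ equal to $u\mapsto w_0(0)^{1/q}u(0)$.
\end{proof}

\begin{theorem}\label{T-inf}
Let $\Lambda\subseteq\Tb$ be a nonempty $F_\sigma$ set. The infimum of $\htop(T)$
over the operators $T$ with $\Lambda(T)=\Lambda$ on Banach spaces of type $2$ and
cotype $q$ is equal to $\frac2q\cM^*(\Lambda)$. The infimum is the same if we only
allow closed subspaces of $\ell^q$. In particular, the infimum over Hilbert space
operators is $\cM^*(\Lambda)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{T-lower} it suffices, given $\alpha>\cM^*(\Lambda)$, to find a $T$
on a closed subspace of $\ell^q$ with $\Lambda(T)=\Lambda$ and
$\htop(T)\le2\alpha/q$. Write $\Lambda$ as an increasing union of sets $E^{(r)}$
with $\cM(E^{(r)})\le\alpha$, and also as an increasing union of compact sets.
Intersecting the latter with the closures of the former, we obtain compact sets
$\emptyset=K^{(0)}\subseteq K^{(1)}\subseteq\cdots$ with union $\Lambda$ and
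$\cM(K^{(r)})\le\alpha$.

For each $r\ge1$ write $\Tb\setminus K^{(r-1)}$ as a countable union of closed arcs
with disjoint interiors, and intersect these arcs with $K^{(r)}$. List the resulting
sets, over all $r$, as $C^{(1)},C^{(2)},\dots$, padding with empty sets if
necessary. Their union is $\Lambda$. Any two of them are either disjoint or lie in
arcs with disjoint interiors, and so their $\delta$-neighbourhoods overlap in
measure $O(\delta)$. For each $m$ there is thus an $r$ such that
$\sum_{i\le m}\lambda(C^{(i)}_\delta)\le\lambda(K^{(r)}_\delta)+O(\delta)$ as
$\delta\to0$. The operator $T$ of Proposition~\ref{P-upper} acts on a space
isometric to a closed subspace of $\ell^q$ and satisfies
$\Lambda(T)=\bigcup_iC^{(i)}=\Lambda$.
\end{proof}

For Hilbert spaces the restriction to $F_\sigma$ sets costs nothing, since weak
compactness of the unit ball shows that the sets $E^{(r)}$ in the proof of
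Theorem~\ref{T-lower} are then closed.

\section{Frequently hypercyclic operators of prescribed entropy}\label{S-FHC}

To apply Theorem~\ref{T-shift} we need compact sets of given content which satisfy
the hypotheses of Lemma~\ref{L-mixing}. We obtain them by omitting digits in the
factorial expansion. For a set $D\subseteq\{2,3,\dots\}$ let $E(D)\subseteq\Tb$ be
the compact set of all sums
\[ \sum_{j=1}^\infty\frac{a_j}{(j+1)!},\qquad
a_j\in\{0,\dots,j\},\quad a_j\ne j\text{ for }j\in D. \]
Let $\sigma$ be the law of this sum when the digits are independent and uniformly
distributed on their allowed values. The support of $\sigma$ is $E(D)$, and the
terminating sums form a dense set of rational points in $E(D)$. Set
$m_j=\prod_{i\in D,\,i\le j}\frac i{i+1}$.

\begin{lemma}\label{L-Cantor}
The measure $\sigma$ is Rajchman, and
\[ \cM^*(E(D))=\cM(E(D))=\limsup_{j\to\infty}m_j\log j . \]
\end{lemma}

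\begin{proof}
Let $k\in\Zb$ and $j\ge1$ satisfy $(j+1)!\le|k|<(j+2)!$. By independence we have
$|\hat\sigma(k)|\le|\Eb e^{2\pi ik\xi}|$, where $\xi=\sum_{i=j}^{j+2}a_i/(i+1)!$. If
these three digits were unrestricted, then $\xi$ would be uniformly distributed on
the first $B=(j+1)(j+2)(j+3)$ nonnegative multiples of $1/(j+3)!$. Summing a
geometric series would then bound the expectation by
$(j+3)!/(2B|k|)\le1/(2(j+1))$. The restrictions amount to conditioning on an event
of probability at least $1-3/(j+1)$, which changes the expectation by at most
$6/(j+1)$. Hence $|\hat\sigma(k)|\le7/j$. Thus $\sigma$ is Rajchman, and in
particular it has no atoms.

Write $E=E(D)$ and $\delta_j=1/(j+1)!$. The choices of the first $j$ digits
determine $m_j/\delta_j$ closed arcs of length $\delta_j$. These arcs have disjoint
interiors, cover $E$, have their left endpoints in $E$, and have equal
$\sigma$-measure. For $\delta_{j+2}\le\delta\le\delta_{j+1}$ we therefore have
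\[ m_{j+2}\le\lambda(E_\delta)\le m_j\Big(1+\frac2{j+2}\Big). \]
Since $m_{j+2}/m_j\to1$ and $L(\delta_j)/\log j\to1$, this gives the formula for
$\cM(E)$. A closed set $K\subseteq E$ meets at least $\sigma(K)m_j/\delta_j$ of the
arcs, so that $\lambda(K_{\delta_j})\ge\sigma(K)m_j$. Hence
$\cM(K)\ge\sigma(K)\cM(E)$ whenever $\sigma(K)>0$. Applying this to the closures of
sets increasing to $E$, we get $\cM^*(E)=\cM(E)$.
\end{proof}

\begin{lemma}\label{L-digits}
For every $\alpha\in[0,\infty]$ there is a $D$ such that $m_j\log j\to\alpha$.
\end{lemma}

\begin{proof}
For $\alpha=0$ take $D=\{2,3,\dots\}$, so that $m_j=2/(j+1)$, and for
$\alpha=\infty$ take $D=\emptyset$. Otherwise define $D$ recursively by putting $j$
in $D$ exactly when $m_{j-1}\log j>\alpha$. If $D$ were finite then
$m_{j-1}\log j$ would tend to infinity, and if $D$ were cofinite then it would tend
to zero. Both contradict the rule.

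Set $y_j=m_j\log j$. Since $\frac{j}{j+1}\cdot\frac{\log j}{\log(j-1)}<1$ for large
$j$, for such $j$ we have $\alpha j/(j+1)<y_j<y_{j-1}$ if $j\in D$ and
$y_{j-1}<y_j\le\alpha$ if $j\notin D$. Thus $y_j\le\alpha$ from any large index
outside of $D$ onwards, and $y_j\ge\alpha j_0/(j_0+1)$ from any large index
$j_0\in D$ onwards.
\end{proof}

\begin{theorem}\label{T-FHC}
For every $\alpha\in[0,\infty]$ there is an invertible operator $T$ on a separable
infinite-dimensional Hilbert space such that
\begin{enumerate}
\item $T$ is frequently hypercyclic, chaotic, and Gaussian mixing,

\item the spectrum of $T$ is contained in the unit circle,

\item $\htop(T)=\cM^*(\Lambda(T))=\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $D$ as in Lemma~\ref{L-digits} and let $T=S_{E(D),0}$ with $q=2$. The
underlying space is infinite-dimensional because $E(D)$ is infinite. Property (1)
follows from Lemmas~\ref{L-mixing} and \ref{L-Cantor}, property (2) was observed in
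Section~\ref{S-shifts}, and property (3) follows from Theorem~\ref{T-shift} and
Lemma~\ref{L-Cantor}.
\end{proof}

Theorem~\ref{T-FHC} gives a negative answer to \cite[Question~1.1]{LSV}, for real
as well as complex Hilbert spaces by restriction of scalars. It also shows that
every entropy value occurs for the restrictions of one weighted shift to its
invariant subspaces, in contrast to the dichotomy of Brian and Kelly \cite{BK} for
translation operators on full weighted Lebesgue spaces.

\begin{remark}
If $D$ alternates between sufficiently long blocks and sufficiently long gaps, then
$m_j\to0$ while $\limsup_jm_j\log j=\infty$. In this case $E(D)$ is a compact
Lebesgue null set, and by Lemma~\ref{L-Cantor} and Corollary~\ref{C-Hilbert} every
Hilbert space operator with $\Lambda(T)\supseteq E(D)$ has infinite entropy.
\end{remark}

\section{A zero entropy operator with full unimodular point spectrum}\label{S-full}

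We finish by showing that on a general Banach space the size of $\Lambda(T)$ does
not force any entropy. The space we use is of Lipschitz-free type, and the entropy
estimate rests on Maurey's empirical method (see \cite{Pis}).

Let $\cF$ be the space of finitely supported complex measures on $\Tb$, and write
$[t]$ for the point mass at $t$. Set $\omega(d)=1/\log(1/d)$ for $0<d\le1/2$. For
$\mu\in\cF$ let $\|\mu\|$ be the infimum of
$\sum_i|a_i|+\sum_j|b_j|\omega(|s_j-t_j|)$ over all finite representations
\begin{equation}\label{E-rep}
\mu=\sum_ia_i[r_i]+\sum_jb_j([s_j]-[t_j]),\qquad s_j\ne t_j .
\end{equation}
Since $d\le\sqrt d\le\omega(d)$, each Fourier coefficient is a bounded functional
for this seminorm, which is therefore a norm. Let $X$ be the completion. The map
$t\mapsto[t]$ is continuous, and so $X$ is separable. Define $T$ on $\cF$ by
$T[t]=e^{2\pi it}[t]$. For $l\in\Zb$ and $d=|s-t|>0$ we have
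\begin{equation}\label{E-dipole}
\|T^l([s]-[t])\|\le\omega(d)+2\pi|l|d .
\end{equation}
Hence $T$ extends to an invertible operator on $X$.

\begin{theorem}\label{T-full}
The operator $T$ is frequently hypercyclic, chaotic, and Gaussian mixing, and it
satisfies $\Lambda(T)=\Tb$ and $\htop(T)=0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{L-mixing} only the entropy needs to be computed. Let $n$ be large and
set $A=4\log n$. If $d=|s-t|\le n^{-2}$ then $nd\le\sqrt d\le\omega(d)$, and so
\eqref{E-dipole} gives $\|[s]-[t]\|_n\le8\omega(d)$.

Let $\mu\in\cF$ with $\|\mu\|<1$, and take a representation \eqref{E-rep} which
witnesses this inequality. The sum of the terms with $|s_j-t_j|\le n^{-2}$ has
$\|\cdot\|_n$-norm at most $8$. The sum of the other terms has total variation at
most $A$, and moving each of its atoms to the nearest multiple of $n^{-2}$ changes it
by at most $8\omega(n^{-2})A=16$ in the norm $\|\cdot\|_n$. We thereby obtain a
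measure $\nu$ of total variation at most $A$, supported on the multiples of
$n^{-2}$, with $\|\mu-\nu\|_n\le24$.

Partition $\Tb$ into $m=\lceil n^{1/4}\rceil$ arcs $Q$ of equal length. The measure
$\nu/(2A)$ is a convex combination of $0$ and the $4n^2$ measures $\zeta[k/n^2]$ with
$\zeta\in\{\pm1,\pm i\}$. Draw $M=\lceil n^{3/4}\rceil$ independent samples
according to this convex combination and let $\tilde\nu$ be $2A$ times their average.
By Hoeffding's inequality there is an absolute constant $c>0$ such that each of the
$nm$ inequalities
\[ \bigg|\int_Qe^{2\pi ilt}\,d(\nu-\tilde\nu)(t)\bigg|\le\frac1m,\qquad0\le l<n, \]
fails with probability at most $4\exp(-cM/(Am)^2)$. For large $n$ we can therefore
assign to $\mu$ a $\tilde\nu$ which satisfies all of them. There are at most
$(4n^2+1)^M$ possibilities for $\tilde\nu$.

By moving the mass in each arc to a single point, we see that every $\kappa\in\cF$
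satisfies $\|\kappa\|\le\sum_Q|\kappa(Q)|+\omega(1/m)|\kappa|(\Tb)$. Suppose that
$\mu$ and $\mu'$, with associated measures $\nu$ and $\nu'$, are assigned the same
$\tilde\nu$. Taking $\kappa=T^l(\nu-\nu')$ we get
$\|\nu-\nu'\|_n\le2+2A\omega(1/m)\le34$, and hence $\|\mu-\mu'\|_n\le82$. Since the
measures $\mu$ under consideration are dense in $B_X$, it follows that
$s_n(T,83)\le(4n^2+1)^M=e^{o(n)}$. Thus $\htop(T)=0$ by Lemma~\ref{L-ball}.
\end{proof}

\end{document}
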